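\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dT}{\dot T^*}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}'}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\large\bf The Schwinger--DeWitt expansion in Lorentzian signature}
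\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schwinger--DeWitt series is the formal small proper time expansion of the kernel of $e^{is\Box}$ on a Lorentzian manifold. We give a criterion for it to be a true asymptotic expansion. On non-trapping asymptotically flat spacetimes, with radiative falloff allowed, the heat kernels of the lapse-Wick-rotated metrics are shown to be smooth in the rotation angle up to and including Lorentzian signature. This holds for operators on vector bundles, such as the Lichnerowicz operator, and needs no self-adjointness. For the resulting Schr\"odinger kernel we prove: (i) it has the Schwinger--DeWitt expansion near a point if and only if no geodesic loop is based there, and the expansion is then uniform from Euclidean to Lorentzian signature; (ii) away from conjugate points it is asymptotic to a sum over all connecting geodesics. For scalar fields the results extend to static stars and to a class of spatially flat cosmologies.
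\end{abstract}

\tableofcontents

\section{Introduction}

Let $M\simeq\R\times\Sigma$ be a smooth manifold of dimension $n=1+d$, carrying a Riemannian and a Lorentzian metric with the same lapse, shift and spatial metric,
\begin{equation}\label{adm}
g^\pm=\pm N^2dt^2+{\rm g}_{ab}(dx^a+N^adt)(dx^b+N^bdt).
\end{equation}
Put $\cD_\pm=-\nabla_\pm^2+V$, with $V$ real, smooth and bounded. The rotation $N\mapsto e^{-i\theta}N$ turns $g^-$ into a complex metric $g^\theta$ \cite{BN2} and leads to the operator
\begin{equation}\label{scalar}
\Delta_\theta=-\sin\theta\,\cD_+-i\cos\theta\,\cD_- .
\end{equation}
Banerjee and Niedermaier \cite{BN} proved that for $0<\theta<\pi$ it generates an analytic semigroup with a smooth kernel $K^\theta_s(y,y')$, and they found the small $s$ expansion of this kernel on the diagonal. If $\cD_-$ is essentially self-adjoint, they also obtained weak-star convergence of $e^{s\Delta_\theta}$ to $e^{-is\cD_-}$ as $\theta\to0^+$. Our subject is the kernel at $\theta=0$.

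The question that motivates \cite{BN} goes back to Schwinger \cite{Sch} and DeWitt \cite{DeW}. The proper time method of quantum field theory in curved spacetime \cite{PT} rests on the formula
\begin{equation}\label{SD}
e^{-is\cD_-}(y,y')\asymp\frac{i}{(4\pi is)^{n/2}}\,e^{i\sigma(y,y')/2s}\sum_{k\ge0}A_k(y,y')\,(is)^k,\qquad s\to0^+,
\end{equation}
where $\sigma$ is the Synge function of $g^-$ and the $A_k$ solve transport equations. The right hand side is obtained from the heat kernel expansion by substitution. We know of no general theorem which says that the left hand side is a function, let alone that \eqref{SD} holds. The difficulty is that the Schr\"odinger evolution has neither damping nor a finite speed. In an arbitrarily short time it carries high frequencies arbitrarily far, along geodesics of every causal type. So \eqref{SD} is a global statement.

For Riemannian metrics the corresponding problem is well understood. Smoothing under non-trapping assumptions was proved in \cite{CKS,Doi}, parametrices valid for small times were built by Kapitanski and Safarov \cite{KS} and by Hassell and Wunsch \cite{HW}, and mild trapping is treated in \cite{Taira}. There the conserved Hamiltonian controls the frequency, which is false in indefinite signature. For rapidly decaying perturbations of a flat indefinite metric, Kenig, Ponce, Rolvung and Vega \cite{KPRV} proved well-posedness and local smoothing. The Lorentzian literature has concentrated on the resolvent. Essential self-adjointness is known on non-trapping asymptotically Minkowski spacetimes \cite{Vasy,NT} and on radiative ones \cite{JMS}. On scattering spaces the coefficients $A_k(y,y)$ were identified with residues of complex powers by Dang and Wrochna \cite{DW}; see \cite{DVW,Ky} for bundles and other signatures. Those results involve an integration over $s$ and impose dynamical conditions only on null geodesics. They do not give \eqref{SD}, which, as we shall see, can be spoiled by a spacelike geodesic.

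We work with a class of spacetimes and operators called \emph{dispersive} (Definition \ref{disp}). It contains the non-trapping asymptotically flat spacetimes, even when no derivative of the metric decays faster than $1/|y|$. On these the operator may act on tensor fields. For scalar fields the class also contains static spherical stars and many spatially flat Friedmann--Lema\^itre spacetimes. In outline the results are as follows.
\begin{itemize}
\item[(a)] In the dispersive case $K^\theta_s(y,y')$ is jointly smooth for $0\le\theta\le\pi/2$, $s>0$ and $y,y'\in M$. In particular the Wick rotation converges in $C^\infty$ to a smooth Schr\"odinger kernel $K^0_s$ (Theorem \ref{thsmooth}).
\item[(b)] If no geodesic loop is based at $y_0$, then $K^0_s$ satisfies \eqref{SD} near $(y_0,y_0)$. It is the endpoint of an expansion that holds uniformly in $\theta\in[0,\pi/2]$, with all derivatives (Theorem \ref{thexp}).
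\item[(c)] If there is such a loop, \eqref{SD} fails near $(y_0,y_0)$. Every geodesic from $y'$ to $y$ contributes to $K_s^0(y,y')$, away from conjugate points at the leading order $s^{-n/2}$ (Theorem \ref{thgeo}).
\item[(d)] On an arbitrary foliated spacetime the expansion holds in the range $\theta\ge s^{1-\delta}$, for every $\delta>0$. It fails at $\theta=s$ near the base point of any geodesic loop (Theorems \ref{thexp} and \ref{thgeo}).
\end{itemize}
For asymptotically flat spacetimes this gives a complete criterion: the expansion holds near the whole diagonal, uniformly in $\theta$, if and only if no geodesic is imprisoned or returns to its starting point (Corollary \ref{coraf}). Items (a) and (b) also supply the extension to Lichnerowicz operators and a version of the off-diagonal expansion, both listed as open in \cite{BN}.

The main step is an estimate, uniform in $\theta$, which says that outgoing waves do not come back from infinity. We prove it by two methods, suited to two kinds of asymptotics. One uses weights of variable order, in the spirit of \cite{Doi,FS,Vasy}. The other adapts the differential inequalities of Mourre \cite{Mou} and Jensen, Mourre and Perry \cite{JMP}. The plan of cutting off a local parametrix and showing that the error cannot return is also used in \cite{HW,DW,Ky}. The feature that keeps our argument short is that the sign of the escape function can be prescribed on given sets.

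Section \ref{s2} fixes the assumptions and derives (a) from the uniform estimate, which is proved in Section \ref{s3}. Section \ref{s4} establishes the expansion and Section \ref{s5} treats long geodesics. Appendix \ref{appA} verifies the assumptions in the examples, and Appendix \ref{appB} lists the semiclassical facts that we use.

\section{The Schr\"odinger kernel as a smooth limit}\label{s2}

\subsection{Background: operators and geodesic flow}

{\bf Standing assumptions.} The metrics $g^\pm$ are smooth and of the form \eqref{adm}. Their inverses are written $g_\pm$, their common volume form is $d\mu_g$, and $|\cdot|$ is the norm defined by $g^+$. Let $E\to M$ be a Hermitian vector bundle with a unitary connection $\nabla$. For $0\le\theta\le\pi/2$ we consider
\begin{equation}\label{op}
\Delta_\theta=|g|^{-1/2}\nabla_\mu|g|^{1/2}a_\theta^{\mu\nu}\nabla_\nu+B_\theta^\mu\nabla_\mu+W_\theta,\qquad a_\theta=\sin\theta\,g_++i\cos\theta\,g_- .
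\end{equation}
The coefficients $B_\theta,W_\theta$ take values in ${\rm End}\,E$, are smooth in $(\theta,y)$, and are bounded, as are their $\theta$ derivatives. We write $\cD_-=i\Delta_0$. This is a normally hyperbolic operator, in general not symmetric. The operator \eqref{scalar} is the case $B_\theta=0$, $W_\theta=-ie^{-i\theta}V$. The bundle is suppressed in the notation for function spaces.

For $\theta>0$ and $u\in H^1_0(M)$ one has $-\Re\langle u,\Delta_\theta u\rangle\ge\frac12\sin\theta\|\nabla u\|^2-C\theta^{-1}\|u\|^2$. So the form of $\Delta_\theta$ on $H^1_0$ defines an analytic semigroup with
\begin{equation}\label{crude}
\|e^{s\Delta_\theta}\|\le e^{Cs/\theta}.
\end{equation}
By interior regularity it has a smooth kernel $K^\theta_s$. For \eqref{scalar} these are the semigroup and kernel of \cite{BN}.

Let $\dT M=T^*M\setminus0$, let $p=g_-(\xi,\xi)$, and let $\phi_s$ be the possibly incomplete flow of the Hamilton field $H_p$. It obeys $\phi_s(\lambda\rho)=\lambda\phi_{\lambda s}(\rho)$ for $\lambda\ne0$. Its trajectories project to the geodesics of $g^-$, with $\dot\gamma=2\xi^\sharp$. Geodesics of all causal types are meant throughout. A \emph{loop} at $y_0$ is a non-constant geodesic segment that begins and ends at $y_0$. For a vector field $X$ put $G_X=\xi(X)$. Then
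\begin{equation}\label{GX}
H_pG_X=(\cL_Xg^-)(\xi^\sharp,\xi^\sharp),\qquad|\xi^\sharp|=|\xi|.
\end{equation}

\begin{definition}\label{disp}
The data are called dispersive if there is a complete vector field $X$ for which {\rm(P)}, {\rm(N)} and one of {\rm(R)}, {\rm(D)} hold.
\begin{itemize}
\item[\rm(P)] $\cL_Xg^-\ge c\,g^+$ outside a compact set $K_0$, for some $c>0$.
\item[\rm(N)] Towards the future end of its parameter interval, every inextendible non-constant geodesic eventually stays outside each compact set, and $g^-(X,\dot\gamma)\to+\infty$.
\item[\rm(R)] $M=\R^{1+d}$, $X=-t\partial_t+x\cdot\partial_x$, the bundle $E$ and its connection are trivial, and $g^+$ is uniformly equivalent to the Euclidean metric. With $\jy=(1+t^2+|x|^2)^{1/2}$, the functions
\[
\jy\,\partial_y^\alpha g^\pm\ \ (|\alpha|\ge1),\qquad \jy\,\partial_y^\alpha\partial_\theta^jB_\theta,\qquad\partial_y^\alpha\partial^j_\theta W_\theta
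\]
are bounded for all $\alpha,j$.
\item[\rm(D)] $\Delta_\theta$ is the scalar operator \eqref{scalar}, and the tensors $g^+$, $g^-$, $V$, $d(\dv X)$ are regular. Here a tensor $T$ is called regular if $|\cL_X^jT|$ is bounded for every $j\ge0$.
\end{itemize}
\end{definition}

The letters stand for positivity, non-trapping, radiative falloff and dilation regularity. Under (R), the Lichnerowicz and Hodge operators of $g^\theta$, multiplied by the phase that makes their principal symbol $-a_\theta$, are of the allowed form. In Cartesian components $B_\theta$ is then linear in the Christoffel symbols. Examples of spacetimes are given in Appendix \ref{appA}.

\subsection{Smoothness up to $\theta=0$}

\begin{theorem}\label{thsmooth}
For dispersive data, $K^\theta_s(y,y')$ extends to a smooth function of
\[
(\theta,s,y,y')\in[0,\pi/2]\times(0,\infty)\times M\times M .
\]
Its value $K^0_s$ at $\theta=0$ solves $(\partial_s+i\cD_-)K^0_s=0$, and $\int K_s^0(\cdot,y')f(y')\,d\mu_g(y')\to f$ in $C^\infty(M)$ as $s\to0^+$, for every $f\in C_c^\infty(M)$.
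\end{theorem}

{\bf Remarks.}

(i) If $\cD_-$ is scalar and essentially self-adjoint, the weak-star convergence in \cite[Theorem 5.1]{BN} identifies $K^0_s$ as the kernel of $e^{-is\overline{\cD}_-}$. For tensor fields no unitary group is available, and the theorem defines the Schr\"odinger kernel.

(ii) In the scalar case $K_s^{\pi-\theta}$ is the complex conjugate of $K^\theta_s$. This covers the angles in $[\pi/2,\pi]$.

An \emph{escape function} is a real function $G\in C^\infty(\dT M)$, homogeneous of degree one, which equals $G_X$ over the complement of a compact set and satisfies $H_pG\ge c|\xi|^2$ everywhere, for some $c>0$. We write $\Psi^m_c$ for the classical pseudodifferential operators of order $m$ with compactly supported kernel. The theorem follows from the next two statements. The lemma is proved at the end of this section and the proposition in Section \ref{s3}.

\begin{lemma}\label{lmesc}
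Assume {\rm(P)} and {\rm(N)}. Let $\Gamma_\pm\subset\dT M$ be closed conic sets, possibly empty, lying over a compact set. Suppose that no trajectory starting in $\Gamma_+$ meets $\Gamma_-$ at a time $s\ge0$. Then there is an escape function with $\pm G>0$ on $\Gamma_\pm$.
\end{lemma}

\begin{proposition}\label{key}
Assume {\rm(R)} or {\rm(D)}. Let $G^{\rm in},G^{\rm out}$ be escape functions. Let $\psi\in\Psi^0_c$ with $G^{\rm in}>0$ on $\WF(\psi)$, and let $\varphi\in C_c^\infty(M)$ with $G^{\rm out}<0$ over $\supp\varphi$. Then for all $j,l\in\mathbb N_0$ and $0<s_0<S$,
\begin{equation}\label{keyest}
\|\varphi\,\partial_\theta^je^{s\Delta_\theta}\psi\|_{H^{-l}\to H^l}\le C,\qquad0<\theta\le\pi/2,\quad s_0\le s\le S.
\end{equation}
If $G^{\rm in}=G^{\rm out}$, this holds for $0\le s\le S$.
\end{proposition}

We shall mostly use the following form of the estimate. Concentrated families are defined in Appendix \ref{appB}.

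\begin{corollary}\label{cor}
Let the data be dispersive, let $\varphi\in C_c^\infty(M)$, and fix $j$ and $S$. Uniformly for $0<\theta\le\pi/2$ and $0\le s\le S$:
\begin{itemize}
\item[\rm(a)] The maps $\varphi\,\partial_\theta^je^{s\Delta_\theta}:C_c^\infty\to C^\infty$ are equicontinuous.
\item[\rm(b)] Let $G$ be an escape function that is negative over $\supp\varphi$. If $f_h$ is concentrated on a compact subset of $\{G>0\}$, then $\varphi\,\partial_\theta^je^{s\Delta_\theta}f_h=O(h^\infty)$ in $C^\infty$.
\end{itemize}
\end{corollary}

\emph{Proof.} (a) Lemma \ref{lmesc} gives an escape function that is negative over $\supp\varphi$. Take it as both $G^{\rm in}$ and $G^{\rm out}$, and take for $\psi$ a smoothing operator of rank one, so that $\WF(\psi)$ is empty. Then \eqref{keyest} shows that the images of any fixed test function form a bounded set. Now apply the Banach--Steinhaus theorem.

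(b) Choose $\psi\in\Psi_c^0$ with $G>0$ on $\WF(\psi)$ and $(1-\psi)f_h=O(h^\infty)$ in $C_c^\infty$. Part (a) applies to $(1-\psi)f_h$. For $\psi f_h$ use \eqref{keyest} and $\|f_h\|_{H^{-l}}=O(h^{l-C})$, with $l$ arbitrary. \qed

\emph{Proof of Theorem \ref{thsmooth}.} Given $\varphi\in C_c^\infty(M)$, Lemma \ref{lmesc} provides escape functions with $G^{\rm in}>0>G^{\rm out}$ over $\supp\varphi$. Apply \eqref{keyest} with $\psi=\varphi$. Since $j$ and $l$ are arbitrary, all derivatives of $K^\theta_s$ in $\theta,y,y'$ are bounded as $\theta\to0^+$, locally uniformly in $(s,y,y')$. The heat equation gives the same for derivatives in $s$. Hence $K^\theta_s$ extends smoothly, and the equation persists at $\theta=0$. In the same way Corollary \ref{cor}(a) shows that $e^{s\Delta_\theta}f$ extends smoothly to $[0,\pi/2]\times[0,\infty)\times M$, which gives the initial condition. \qed

From now on $e^{s\Delta_0}:C^\infty_c\to C^\infty$ denotes this limit. Corollary \ref{cor} remains true at $\theta=0$. So does Duhamel's formula
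\begin{equation}\label{duh}
f(s)=e^{s\Delta_\theta}f(0)+\int_0^se^{(s-s')\Delta_\theta}(\partial_{s'}-\Delta_\theta)f(s')\,ds'
\end{equation}
for smooth $f$ with compact support in $M$, by equicontinuity.

\emph{Proof of Lemma \ref{lmesc}.} \emph{Escape is locally uniform.} Let $K\supset K_0$ be compact and $\rho\in\dT M$. By (N) we can choose $s_1>0$ such that $G_X(\phi_{s_1}\rho)>0$ and the trajectory of $\rho$ avoids $T^*K$ for $s\ge s_1$. We claim that all nearby trajectories also avoid $T^*K$ for $s\ge s_1$.

If not, there are $\rho_i\to\rho$ whose trajectories first return to $T^*K$ at a time $s_1+\tau_i$, with $\tau_i>0$. By (P) and \eqref{GX}, $G_X$ is positive on these trajectories during $[s_1,s_1+\tau_i]$. Write the point of return as $\lambda_i\rho_i'$ with $\lambda_i>0$ and $|\rho_i'|=1$. We may assume $\rho_i'\to\rho'$. Condition (N) for the reversed geodesic gives $s_2>0$ with $G_X(\phi_{-s_2}\rho')<0$, and the same inequality holds for $\rho_i'$ when $i$ is large. By homogeneity this forces $\lambda_i\tau_i<s_2$. Along a subsequence $\lambda_i\tau_i\to\tau\in[0,s_2]$. From $\phi_{s_1}\rho_i=\lambda_i\phi_{-\lambda_i\tau_i}\rho_i'$ we get $\lambda_i\to\lambda\in(0,\infty)$ and $\phi_{s_1}\rho=\lambda\phi_{-\tau}\rho'$. So the trajectory of $\rho$ meets $T^*K$ at time $s_1+\tau/\lambda$, a contradiction.

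The claim and its time reverse have two consequences. First, the forward and backward flow-outs of a closed conic set with compact base are closed. Second, if $q\in C^\infty(\dT M)$ is homogeneous of degree two and supported over a compact set, then
\[
I_\pm q=\int_{\pm s>0}q\circ\phi_s\,ds
\]
is smooth and homogeneous of degree one, with $H_pI_\pm q=\mp q$. All functions $q$ below are of this type and are non-negative.

\emph{Prescribing the signs.} Let $K$ be a compact neighborhood of $K_0$ and of the bases of $\Gamma_\pm$. Since the flow-outs are closed, there are $q_\pm$ supported over $K$ with $q_\pm>0$ and $I_\pm q_\mp=0$ on $\Gamma_\pm$. Choose also $q_0$, supported over $K$, with $H_pG_X+q_0\ge c|\xi|^2$. Put
\[
b=I_-q_0+C\,(I_-q_+-I_+q_-),\qquad\text{so that}\qquad H_pb=q_0+C(q_++q_-).
\]
For large $C$ we have $\pm(G_X+b)>0$ on $\Gamma_\pm$.

\emph{Cutting off.} Take $q_1$ positive over $K$ and put $\Lambda=I_+q_1+I_-q_1$. This function is constant along the flow, it is positive on the flow-out of $\dT K$, which contains $\supp b$, and $|b|\le C'\Lambda$. Let $\chi\in C_c^\infty((-2,2))$ equal one on $[-1,1]$ and set
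\[
G=G_X+\chi\big(G_X/R\Lambda\big)\,b .
\]
For large $R$ the cutoff equals one near $\dT K$. So over $K$ we have $H_pG\ge c|\xi|^2$ and the required signs. Elsewhere $H_pb=0$, and hence $H_pG=(1+\chi'b/R\Lambda)H_pG_X\ge\frac12H_pG_X$ for large $R$. Finally, for a unit covector over $K$ we may take $s_1$ in the first step so large that $G_X>2R\Lambda$ at time $s_1$. This inequality persists for later times and for nearby trajectories. The same holds backwards in time with $G_X<-2R\Lambda$. By compactness, $G-G_X$ is supported over a compact set. \qed

\section{Estimates uniform in the rotation angle}\label{s3}

This section proves Proposition \ref{key}. Take a smooth $\beta:\R\to[0,1]$ with $\beta(0)=0$ and $\beta=1$ on $[s_0,\infty)$, and put
\[
G=G(s)=(1-\beta(s))\,G^{\rm in}+\beta(s)\,G^{\rm out}.
\]
These are escape functions with constants independent of $s$, and $\partial_sG$ is supported over a compact set. If $G^{\rm in}=G^{\rm out}$, then $G$ does not depend on $s$, and the arguments apply down to $s=0$. Throughout, $\theta>0$, and no constant depends on $\theta$.

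\subsection{Radiative falloff: weights of variable order}

Assume (R). In this subsection we use Euclidean norms and Lebesgue measure, and $\Op$ is the Weyl quantization. The symbol of $\Delta_\theta$ is $-a_\theta(\xi,\xi)+i\tilde B\cdot\xi+\tilde W$, where $\tilde B$ and $\tilde W$ obey the bounds for $B_\theta$ and $W_\theta$ in (R).

{\bf The weight.} Put
\[
r=\jy|\xi|,\qquad\nu=G/r,\qquad\mu=|\xi|/\jy .
\]
By (R), $\nu$ is bounded and $|H_p\log r|+|H_p\nu|\le C\mu$. Also $H_p\nu=H_pG/r-\nu H_p\log r$. So we can fix $\eps>0$ such that $H_p\nu\ge c\mu$ wherever $|\nu|\le2\eps$. We also require $G^{\rm in}/r>2\eps$ on $\WF(\psi)$ and $G^{\rm out}/r<-2\eps$ over $\supp\varphi$.

Let $m$ be smooth, odd and non-decreasing, with $m'>0$ on $[-\eps,\eps]$ and $m=1$ on $[2\eps,\infty)$. Let $\ell$ be smooth and positive, with $\ell(\nu)=|\nu|$ for $|\nu|\ge\eps$. Define $\Phi_0=m(\nu)\log(r\ell(\nu))$. For $|\nu|\le\eps$ we have $H_p\Phi_0\ge(c\log r-C)\mu$. For $|\nu|\ge\eps$,
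\[
H_p\Phi_0=m'(\nu)\,(H_p\nu)\log|G|+|m(\nu)|\,\frac{H_pG}{|G|}.
\]
Here the first term is non-negative once $|G|\ge1$, and the second is at least $c\mu$. Thus $H_p\Phi_0\ge c\mu$ for all large $|\xi|$, uniformly in $y$.

Let $\chi$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. With a large parameter $L$ put $\Phi=\chi\big(|\xi|/L\jy^{1/2}\big)\Phi_0$. In the region $|\xi|\le2L\jy^{1/2}$ both $\mu$ and $H_p\Phi$ are bounded. Hence $H_p\Phi\ge c\mu-C_L$ everywhere, with $c$ independent of $L$. Set $\lambda=(L^2+|\xi|^2)^{1/2}$ and
\[
\omega_i=e^{-k\Phi}(\jy\lambda)^{-i},\qquad0\le i\le j.
\]
For all large $k$,
\begin{equation}\label{mono}
H_p\log\omega_i\le-\tfrac12ck\,\mu+C_{k,L}.
\end{equation}

On $\supp\Phi$ we have $\jy\le|\xi|^2$. Therefore $|\Phi|\le C\log\lambda$, and for $|\alpha|+|\gamma|\ge1$
\begin{equation}\label{symb}
|\partial_y^\alpha\partial_\xi^\gamma\log\omega_i|\le C_{\alpha\gamma k}\,\jy^{-\min(|\alpha|,1)}\lambda^{-|\gamma|}\log\lambda,
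\end{equation}
uniformly in $L$. So $\omega_i$ is a temperate weight for the metric $\lambda^{1/5}dy^2+\lambda^{-9/5}d\xi^2$, and $\omega_i^{\pm1}\in S(\omega_i^{\pm1})$ in the Weyl--H\"ormander calculus \cite[\S18.5]{Hor}. The gain in this calculus is $\lambda^{-4/5}\le L^{-4/5}$. Put $\Omega_i=\Op(\omega_i)$. The products of $\Omega_i$ with $\Op(1/\omega_i)$ are $1+O(L^{-4/5})$. So for $L$ large, depending on $k$, the operator $\Omega_i$ is invertible, and its inverse has a symbol in $S(1/\omega_i)$ \cite{BC}.

{\bf The energy estimate.} Let $u\in C_c^\infty$. For $\theta>0$ the equation is uniformly parabolic, with coefficients bounded in $C^\infty$. So $e^{s\Delta_\theta}u$ is a Schwartz function, depending smoothly on $s$ and $\theta$. Put $v_i=\Omega_i\partial_\theta^ie^{s\Delta_\theta}u$. Then
\begin{equation}\label{vi}
\partial_sv_i=\big(\Omega_i\Delta_\theta+\partial_s\Omega_i\big)\Omega_i^{-1}v_i+\sum_{i'<i}\binom{i}{i'}\Omega_i(\partial_\theta^{i-i'}\Delta_\theta)\Omega_{i'}^{-1}v_{i'}.
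\end{equation}
Each term in the commutator of $\omega_i$ with $a_\theta(\xi,\xi)$ has a $y$ derivative on one of the two factors. By (R) and \eqref{symb} it gains a factor $\jy^{-1}$. The calculus therefore gives
\[
\big(\Omega_i\Delta_\theta+\partial_s\Omega_i\big)\Omega_i^{-1}=\Delta_\theta+\Op\big(\cos\theta\,H_p\log\omega_i+\sqrt{-1}\,f+e\big),
\]
where $f$ is real and scalar and $e\in S(1+\lambda^{1/2}/\jy)$. The term $f$ comes from $\sin\theta\,g_+$ and does not contribute to the real part.

Let $\Theta=\jy^{-1/2}\langle D\rangle^{1/2}$. We have
\[
\Re\langle v,\Delta_\theta v\rangle\le-c\sin\theta\|\nabla v\|^2+C_0\|\Theta v\|^2+C\|v\|^2,
\]
where $C_0$ comes from $\tilde B$ and is independent of $k$ and $L$. Also $c\|\nabla v\|^2\ge k\|\Theta v\|^2-C_k\|v\|^2$. By \eqref{mono} and the sharp G\aa rding inequality \cite[Theorem 18.6.7]{Hor},
\[
\langle v,\Op(H_p\log\omega_i)v\rangle\le-\tfrac13ck\|\Theta v\|^2+C\|v\|^2 .
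\]
Here the G\aa rding error has weight $1+\lambda^{1/2}/\jy$. Like $e$, it is bounded by a small multiple of $\|\Theta v\|^2$ plus $C\|v\|^2$. The operators in the sum in \eqref{vi} have symbols in $S(\lambda/\jy)$. Since $\sin\theta+\cos\theta\ge1$, we obtain for all large $k$
\[
\tfrac12\partial_s\|v_i\|^2+\|\Theta v_i\|^2\le C\|v_i\|^2+C\sum_{i'<i}\|\Theta v_i\|\,\|\Theta v_{i'}\| .
\]
We have $v_i(0)=0$ for $i\ge1$. Gronwall's inequality and induction on $i$ yield
\[
\|\Omega_j(s)\,\partial_\theta^je^{s\Delta_\theta}u\|\le C\|\Omega_0(0)u\|,\qquad0\le s\le S .
\]
By the choice of $\eps$, the weight $\omega_0$ at $s=0$ is comparable to $\langle\xi\rangle^{-k}$ near $\WF(\psi)$. For $s\ge s_0$ the weight $\omega_j$ is comparable to $\langle\xi\rangle^{k-j}$ near $\supp\varphi$. So $\Omega_0(0)\psi:H^{-k}\to L^2$ and $\varphi\,\Omega_j(s)^{-1}:L^2\to H^{k-j}$ are bounded. Taking $k\ge l+j$ proves \eqref{keyest} under (R). \qed

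\subsection{Dilations: a second rotation of the metric}

Assume (D). The idea is that flowing along $X$ for a small imaginary time gives the Lorentzian metric a dissipative imaginary part, just as the lapse rotation does. The coefficients are only smooth, so we use a Taylor polynomial of this flow.

{\bf Commutators.} Let $\cV=H^1_0(M)$ and $A_X=-i(X+\frac12\dv X)$. Put $A=A(s)=A_X+b(s)$, where $b(s)\in\Psi^1_c$ is symmetric with principal symbol $G(s)-G_X$. We take $b$ smooth in $s$ and constant for $s\ge s_0$.

Let $\mathfrak F$ be the space of operators that are the sum of an element of $\Psi^2_c$ and an operator with sesquilinear form $\int T\big((dv,v),(du,u)\big)d\mu_g$, with $T$ a regular tensor. These operators are bounded from $\cV$ to $\cV^*$, and $\cD_\pm\in\mathfrak F$. We have
\[
d(iA_Xu)=(\cL_X+\tfrac12\dv X)\,du+\tfrac12u\,d(\dv X).
\]
So commutation with $iA_X$ replaces $T$ by $\cL_XT$ plus terms bilinear in $T$ and $d(\dv X)$. Hence $\mathfrak F$ is invariant under $\ad_{A_X}$ and under $\ad_A=[A,\cdot\,]$.

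The unitary group $e^{i\tau A_X}$ is the pull-back of half-densities by the flow of $X$, and it preserves $C_c^\infty$. Since $[A_X,\cD_+]\in\mathfrak F$, Gronwall's inequality shows that it is bounded on $\cV$. It follows that $e^{i\tau A_X}Qe^{-i\tau A_X}:\cV\to\cV^*$ is smooth in $\tau$ for all $Q\in\mathfrak F$.

The principal symbol of $i[\cD_-,A]$ is $H_pG\ge c|\xi|^2$. Outside a compact set this operator is differential, and its form has bounded coefficients. A partition of unity and G\aa rding's inequality give
\begin{equation}\label{mourre}
\langle u,i[\cD_-,A]u\rangle\ge c\|u\|_\cV^2-C\|u\|^2 .
\end{equation}

{\bf The deformed evolution.} Fix $m=j+2l+1$. Put $\cP=\partial_s-\Delta_\theta$ and
\[
\cP_\eps=\sum_{k=0}^m\frac{(-\eps)^k}{k!}\ad_A^k\cP .
\]
Then $\cP_\eps-\partial_s\in\mathfrak F$, and
\begin{equation}\label{defect}
\partial_\eps\cP_\eps+[A,\cP_\eps]=\frac{(-\eps)^m}{m!}\ad_A^{m+1}\cP .
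\end{equation}
The term linear in $\eps$ in $\cP_\eps$ is $\eps\big(\partial_sA+\sin\theta\,[\cD_+,A]+\cos\theta\,i[\cD_-,A]\big)$. Here $\partial_sA$ is of first order and $[\cD_+,A]$ is skew-symmetric. By \eqref{mourre} there is $\eps_0>0$ such that
\[
\Re\langle u,(\cP_\eps-\partial_s)u\rangle\ge c(\theta+\eps)\|u\|^2_\cV-C\|u\|^2,\qquad0\le\eps\le\eps_0 .
\]
Let $\cW=L^2([0,S],\cV)\cap H^1([0,S],\cV^*)$. By Lions' theorem \cite[Ch.~3]{LM}, the map $u\mapsto(\cP_\eps u,u(0))$ is an isomorphism from $\cW$ onto $L^2([0,S],\cV^*)\times L^2(M)$. In particular, solutions depend smoothly on any parameter on which the operator and the data depend smoothly. The energy inequality reads
\begin{equation}\label{lions}
\sup_s\|u(s)\|+\eps^{1/2}\|u\|_{L^2\cV}\le C\big(\|u(0)\|+\eps^{-1/2}\|\cP_\eps u\|_{L^2\cV^*}\big).
\end{equation}
Let $U_\eps(s)$ be the solution operator of $\cP_\eps u=0$, so that $U_0(s)=e^{s\Delta_\theta}$. Differentiating the equation in $\theta$ produces a source term with an operator in $\mathfrak F$. By \eqref{lions} each derivative costs a factor $\eps^{-1}$, so $\|\partial_\theta^jU_\eps(s)\|\le C\eps^{-j}$.

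For $u\in C_c^\infty$ we claim that $A\,U_\eps u\in\cW$. Indeed, $e^{i\tau A_X}U_\eps u$ solves a problem that depends smoothly on $\tau$. Differentiating at $\tau=0$ gives $A_XU_\eps u\in\cW$. The same argument with compactly supported vector fields gives $U_\eps u\in L^2([0,S],H^2_{\rm loc})$. Hence $A\,U_\eps u\in L^2([0,S],\cV)$, and the equation $\cP_\eps AU_\eps u=-[A,\cP_\eps]U_\eps u$ proves the claim. Now put
\[
Z_\eps(s)=\partial_\eps U_\eps(s)+A(s)U_\eps(s)-U_\eps(s)A(0).
\]
Then $Z_\eps u\in\cW$ vanishes at $s=0$, and $-\cP_\eps Z_\eps u$ is the operator \eqref{defect} applied to $U_\eps u$. From \eqref{lions} we get
\begin{equation}\label{Z}
\|\partial_\theta^jZ_\eps(s)\|\le C\eps^{m-1-j}.
\end{equation}

{\bf Deforming the data.} There is a family $E_\eps$ of pseudodifferential operators, with kernels supported in a fixed compact set, such that $E_0=\psi$ and
\begin{equation}\label{E}
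\|E_\eps\|_{H^{-l}\to L^2}\le C\eps^{-l},\qquad\|(\partial_\eps+A(0))E_\eps\|_{H^{-l}\to L^2}\le C\eps^m .
\end{equation}
To construct it, embed a neighborhood of the support of $\psi$ in a closed manifold. Since $G^{\rm in}>0$ on $\WF(\psi)$, there is a self-adjoint elliptic first order operator $\tilde A$ on that manifold, bounded below, which agrees with $A(0)$ microlocally near $\WF(\psi)$. The operators $e^{-\eps\tilde A}$ form a bounded family of order zero \cite[Ch.~XII]{Tay}. Let $\kappa$ be a cutoff equal to one near the support of $\psi$. Then $\kappa e^{-\eps\tilde A}\psi$ obeys the first bound in \eqref{E}. Applying $\partial_\eps+A(0)$ to it gives a smoothing operator that is smooth in $\eps\ge0$. Now add $\sum_{k=1}^m\eps^kS_k$, with smoothing operators $S_k$ chosen successively to cancel the Taylor coefficients of this error of order less than $m$. This gives \eqref{E}.

Fix $s\in[s_0,S]$. Since $G^{\rm out}<0$ over $\supp\varphi$, there is likewise a family $E'_\eps$ with $E_0'=\bar\varphi$ that obeys \eqref{E} with $-A(s)$ in place of $A(0)$. For $u,v\in C_c^\infty$ put $F(\eps)=\langle E'_\eps v,\partial_\theta^jU_\eps(s)E_\eps u\rangle$. This function is continuous on $[0,\eps_0]$, and
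\[
F'=\langle(\partial_\eps-A(s))E_\eps'v,\partial_\theta^jU_\eps E_\eps u\rangle+\langle E_\eps'v,\partial^j_\theta Z_\eps\,E_\eps u\rangle+\langle E'_\eps v,\partial_\theta^jU_\eps\,(\partial_\eps+A(0))E_\eps u\rangle .
\]
By \eqref{Z}, \eqref{E} and the choice of $m$, both $|F'(\eps)|$ and $|F(\eps_0)|$ are at most $C\|u\|_{H^{-l}}\|v\|_{H^{-l}}$. So the same is true of $F(0)=\langle v,\varphi\,\partial_\theta^je^{s\Delta_\theta}\psi u\rangle$. This proves \eqref{keyest} under (D). \qed

\section{Asymptotic expansion near the diagonal}\label{s4}

Fix $y_0\in M$ and a small convex normal neighborhood $U'$ of $y_0$ for $g^-$, relatively compact in a larger one. On $U'\times U'$ the Wick rotated Schwinger--DeWitt ansatz is
\begin{equation}\label{ansatz}
F^\theta_s=\frac{(-ie^{i\theta})^{\frac{d-1}2}}{(4\pi s)^{n/2}}\;e^{-\sigma_\theta/2s}\,u^\theta(s),\qquad u^\theta(s)\asymp\sum_{k\ge0}A_k^\theta\,(ie^{-i\theta}s)^k .
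\end{equation}
The smooth functions $\sigma_\theta(y,y')$ and $A^\theta_k(y,y')$ are constructed in Lemma \ref{lmpar}. The amplitude $u^\theta$ is any smooth function of $(s,\theta,y,y')$ with the indicated Taylor series at $s=0$. One has $\sigma_0=-i\sigma$ and $A_k^0=A_k$, so at $\theta=0$ the ansatz is the right hand side of \eqref{SD}.

\begin{theorem}\label{thexp}
There is a neighborhood $U\subset U'$ of $y_0$ such that
\begin{equation}\label{exp}
K^\theta_s(y,y')=F^\theta_s(y,y')+O(s^\infty),\qquad y,y'\in U,\quad s\to0^+,
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] Under the standing assumptions alone, uniformly for $s^{1-\delta}\le\theta\le\pi/2$, for any fixed $0<\delta<1$.
\item[\rm(b)] For dispersive data with no loop at $y_0$, uniformly for $0\le\theta\le\pi/2$, and with all derivatives in $\theta,s,y,y'$.
\end{itemize}
\end{theorem}

\subsection{A parametrix uniform in $\theta$}

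Put $u_k=(ie^{-i\theta})^kA^\theta_k$ and $u_{-1}=0$. Inserting \eqref{ansatz} into $(\partial_s-\Delta_\theta)F=0$ and comparing powers of $s$ gives the eikonal and transport equations
\begin{equation}\label{eik}
a_\theta(d\sigma_\theta,d\sigma_\theta)=2\sigma_\theta,\qquad(k+\mathcal T_\theta)u_k=\Delta_\theta u_{k-1},
\end{equation}
where all derivatives act on $y$ and
\[
\mathcal T_\theta=a_\theta^{\mu\nu}\partial_\mu\sigma_\theta\nabla_\nu+\tfrac12\big(\dv(a_\theta d\sigma_\theta)-n+B_\theta^\mu\partial_\mu\sigma_\theta\big).
\]
At $\theta=0$ they have the classical exact solutions $-i\sigma$ and $i^kA_k$ \cite{BGP}. For smooth complex metrics exact solutions are not known to exist, and we do not need them. Write $z=y-y'$ in a chart. Call a smooth function of $(\theta,y,y')$ \emph{flat} if it vanishes to infinite order on $\{\theta=0\}$ and on $\{z=0\}$. A flat function and its derivatives are $O((\theta|z|^2)^J)$ for every $J$.

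\begin{lemma}\label{lmpar}
There are smooth $\sigma_\theta$ and $u_k$ that solve \eqref{eik} up to flat errors and equal the classical solutions at $\theta=0$, with $\sigma_\theta=\frac12a_\theta^{-1}(z,z)+O(|z|^3)$ and $u_0=1$ on the diagonal. If $U'$ is small enough, then
\begin{equation}\label{resig}
\Re\sigma_\theta\ge c\,\theta|z|^2,
\end{equation}
and $(\partial_s-\Delta_\theta)F_s^\theta=O(s^\infty)$ with all derivatives, uniformly in $\theta\in[0,\pi/2]$.
\end{lemma}

\emph{Proof.} First solve \eqref{eik} in Taylor series in $z$, as in \cite[Section 4]{BN}. The term of degree $q\ge3$ in $\sigma_\theta$ enters with the factor $2(q-1)$, and the term of degree $q$ in $u_k$ enters with the factor $k+q$. So the series are unique, and their coefficients are smooth in $(\theta,y')$. Borel's lemma gives smooth functions with these series. At $\theta=0$ they differ from the classical solutions by functions that vanish to infinite order at $z=0$, and we subtract these differences.

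Next remove the errors order by order in $\theta$, first for $\sigma_\theta$ and then for $u_0,u_1,\dots$ in turn. Suppose the error is $\theta^qf+O(\theta^{q+1})$ with $q\ge1$, where $f$ vanishes to infinite order at $z=0$. Add a term $\theta^qw$. The vector field $a_0d\sigma_0=\nabla\sigma$ is the radial field of normal coordinates at $y'$. So along each ray $r\mapsto\exp_{y'}(rv)$ the equation for $w$ has the form
\[
\big(r\partial_r+c+r\,\eta(r,v)\big)w=\text{const}\cdot f,
\]
with $\eta$ smooth, where $c=-1$ for the eikonal equation and $c=k$ for the transport equations. Integrate from $r=0$. The weight $r^{c-1}$ in the integral is harmless, because $f$ vanishes to infinite order. The solution $w$ is smooth and again vanishes to infinite order at $z=0$. Borel's lemma in $\theta$ now gives solutions with flat errors.

The real part of $\sigma_\theta-\frac12a_\theta^{-1}(z,z)$ is $O(|z|^3)$ and vanishes at $\theta=0$, so it is $O(\theta|z|^3)$. Since $\Re a_\theta^{-1}=\sin\theta\,g^+$, we get \eqref{resig}. Finally, $(\partial_s-\Delta_\theta)F^\theta_s$ is $s^{-2-n/2}e^{-\sigma_\theta/2s}$ times a smooth function whose Taylor coefficients in $s$ are flat. The bound $(\theta|z|^2)^Je^{-c\theta|z|^2/2s}\le C_Js^J$ finishes the proof. \qed

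The values $A_k^\theta(y,y)$ are fixed by the first step. They are the Seeley--DeWitt coefficients of $\Delta_\theta$ found, in the scalar case, in \cite{BN}.

\subsection{Estimating the remainder}

\emph{Proof of Theorem \ref{thexp}.} Choose $\kappa\in C_c^\infty(U')$ equal to one near $y_0$, and let $U$ be relatively compact in the interior of $\{\kappa=1\}$. For $y'\in U$ put
\[
R_s^\theta=(\partial_s-\Delta_\theta)\big(\kappa F^\theta_s(\cdot,y')\big)=-[\Delta_\theta,\kappa]F^\theta_s(\cdot,y')+O(s^\infty),
\]
where the last term is estimated in $C_c^\infty$ by Lemma \ref{lmpar}. For $\theta>0$, \eqref{resig} shows that $\kappa F_s^\theta$ is a Gaussian approximate identity; the prefactor in \eqref{ansatz} normalizes it. Duhamel's formula therefore gives
\begin{equation}\label{diff}
K^\theta_s(\cdot,y')-\kappa F^\theta_s(\cdot,y')=-\int_0^se^{(s-s')\Delta_\theta}R^\theta_{s'}\,ds' .
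\end{equation}

(a) On $\supp d\kappa$ we have $\Re\sigma_\theta\ge c\theta$. For $s'\le s$ the assumption gives $\theta/s'\ge s'^{-\delta}$, and so $R^\theta_{s'}=O(s'^\infty)$ in $C^\infty_c$. By \eqref{crude}, the integrand in \eqref{diff} and its images under all powers of $\Delta_\theta$ are $O(s'^\infty)$ in $L^2$. Since $\Re a_\theta=\sin\theta\,g_+$, the interior elliptic estimates for $\Delta_\theta$ hold with constants bounded by powers of $1/\theta\le1/s'$. So the integrand is $O(s'^\infty)$ uniformly on $U$.

(b) Consider the compact set
\[
\Gamma=\{(y,\tfrac12d_y\sigma(y,y_0)):y\in\supp d\kappa\}\subset\dT M .
\]
Its points lie on trajectories that left $y_0$ at an earlier time. As there is no loop, their forward trajectories never meet $\dT_{y_0}M$. Apply Lemma \ref{lmesc}, with $\Gamma_+$ the cone over $\Gamma$ and $\Gamma_-=\dT_{y_0}M$. We obtain an escape function $G$ that is positive on a compact neighborhood $\Gamma'$ of $\Gamma$. After shrinking $U$, it is negative over a neighborhood of $\overline U$.

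Modulo $O(s^\infty)$, each derivative of $R_s^\theta$ in $\theta$ and $y'$ has the form $s^{-C}e^{-\sigma_\theta/2s}w$, with $w$ bounded in $C^\infty$ and supported in $\supp d\kappa$. If $U$ and $\theta_0$ are small and $\theta\le\theta_0$, the complex covector $\frac i2d_y\sigma_\theta(y,y')$ is close to $\frac12d_y\sigma(y,y_0)$. As $\Re\sigma_\theta\ge0$, non-stationary phase \cite[Theorem 7.7.1]{Hor} shows that these functions are concentrated on $\Gamma'$, with $h=s$. For $\theta\ge\theta_0$ they are $O(s^\infty)$ by \eqref{resig}.

By Corollary \ref{cor}(b), the integrand of \eqref{diff} is $O(s'^\infty)$ on $U$, with all derivatives in $\theta,y,y'$ and uniformly in $\theta>0$. This proves \eqref{exp} with these derivatives. For the $s$ derivatives use $(\partial_s-\Delta_\theta)(K^\theta_s-F^\theta_s)=O(s^\infty)$. By Theorem \ref{thsmooth} the bounds extend to $\theta=0$. \qed

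{\bf Remarks.}

(i) Condition (N) entered only through Lemma \ref{lmesc}. It can be dropped, for the statements near $(y_0,y_0)$, if (P) holds with $K_0=\emptyset$ and $X(y_0)=0$. In that case $G_X$ vanishes over $y_0$ and increases along trajectories, so it is positive on $\Gamma$. Take $\varphi\in C_c^\infty$ with $\varphi(y_0)=1$. For small $\eps$, the functions $G_X\pm\eps\varphi|\xi|$ are escape functions with all the signs needed in the proofs of Theorems \ref{thsmooth} and \ref{thexp}(b) near $y_0$.

(ii) The remainder in \eqref{exp} is additive. At $\theta=0$ this is the same as a relative remainder. For fixed $\theta>0$ and $y\ne y'$ both terms are exponentially small, and we make no claim about their ratio.

\section{Contributions of long geodesics}\label{s5}

\begin{theorem}\label{thgeo}
\begin{itemize}
\item[\rm(a)] Let $U\subset U'$ be open. Under the standing assumptions alone, if \eqref{exp} holds uniformly on $U\times U$ along $\theta=s$, then every geodesic segment with both endpoints in $U$ is contained in $U'$. For dispersive data the same follows if \eqref{exp} holds at $\theta=0$.
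\item[\rm(b)] Let the data be dispersive, and let $y,y'\in M$ not be conjugate along any geodesic. Then there are finitely many geodesics $\gamma:[0,1]\to M$ from $y'$ to $y$, and
\begin{equation}\label{sum}
K^0_s(y,y')\asymp(4\pi s)^{-n/2}\sum_\gamma e^{i\sigma_\gamma/2s}\sum_{k\ge0}b_{\gamma,k}\,s^k,\qquad\sigma_\gamma=\tfrac12g^-(\dot\gamma,\dot\gamma).
\end{equation}
Each leading coefficient $b_{\gamma,0}:E_{y'}\to E_y$ is invertible.
\end{itemize}
\end{theorem}

\begin{corollary}\label{coraf}
Let the spacetime be asymptotically flat in the sense of Appendix \ref{appA}, and let $\Delta_\theta$ satisfy {\rm(R)}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every point has a neighborhood $U$ on which \eqref{exp} holds uniformly for $0<\theta\le\pi/2$.
\item[\rm(ii)] There are no loops, and no non-constant inextendible half-geodesic is contained in a compact set.
\end{itemize}
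In that case the Lorentzian kernel $K^0_s$ exists, is smooth, and satisfies \eqref{SD} near the diagonal.
\end{corollary}

\emph{Proof of Corollary \ref{coraf}.} If (ii) holds, the data are dispersive by Appendix \ref{appA}, and Theorems \ref{thsmooth} and \ref{thexp}(b) apply. Assume (i). A convex normal neighborhood contains no loop, so Theorem \ref{thgeo}(a) excludes loops. An imprisoned half-geodesic has an accumulation point $y_0$. It cannot remain in the neighborhood $U'$ of $y_0$, since $U'$ is relatively compact in a convex normal neighborhood. So it leaves $U'$ and returns to $U$, which Theorem \ref{thgeo}(a) also excludes. \qed

\emph{Proof of Theorem \ref{thgeo}.} Put $s=h\tau$, and let $\theta=0$ or $\theta=h$. The evolution equation becomes $(hD_\tau+P_h)u=0$ with $P_h=ih^2\Delta_\theta$. In both cases $P_h$ has semiclassical principal symbol $p$. So the Fourier integral operators $\mathsf F_h(\tau)$ of Appendix \ref{appB} are available.

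(a) Let $\gamma:[0,1]\to M$ be a geodesic from $y'\in U$ to $y\in U$, with initial covector $\rho$. Choose $\psi_h$ supported in $U$, elliptic at $\rho$, and with microsupport so small that the flow exists on it up to time one. By \eqref{duh},
\[
e^{h\Delta_\theta}\psi_h=\mathsf F_h(1)+O(h^\infty).
\]
For $\theta=h$ the error is estimated in $L^2$ by \eqref{crude}. For $\theta=0$ it is estimated locally by Corollary \ref{cor}(a). So $(\phi_1\rho,\rho)$ belongs to the semiclassical wave front relation of $K_h^\theta$.

On the other hand, $(\sigma_h-\sigma_0)/h$ is bounded in $C^\infty$. So in both cases $F^\theta_h$ is $h^{-n/2}e^{i\sigma/2h}$ times a function bounded in $C^\infty$. Its wave front relation consists of the end covectors of the geodesics inside $U'$. If \eqref{exp} holds, then $\gamma$ has the same initial covector as one of these, and so it lies in $U'$.

(b) Take $\varphi\in C_c^\infty(M)$ equal to one near $y$ and near $y'$. Let $G$ be an escape function that is negative over $\supp\varphi$. Call a covector over $\supp\varphi$ \emph{lost} if its trajectory enters $\{G>0\}$ at some time $\tau\le1$. The lost covectors form an open set. None of them lies over $\supp\varphi$ at time one, because $G$ increases along the flow. By (N), homogeneity and compactness, there is $R$ such that all covectors with $|\xi|\ge R$ are lost. By (N), so are all covectors whose trajectories do not exist up to time one.

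Let $\psi_{h'}$ be a semiclassical operator with parameter $h'\le h$ and compact microsupport consisting of lost covectors. We claim that
\begin{equation}\label{lost}
\varphi\,e^{h\Delta_0}\psi_{h'}=O(h'^\infty)\quad\text{in }C^\infty(M\times M).
\end{equation}
After a partition of unity, the whole microsupport lies in $\{G>0\}$ at one time $\tau\le1$. By \eqref{duh} and Corollary \ref{cor}(a), the left hand side equals $\varphi\,e^{(h-h'\tau)\Delta_0}\mathsf F_{h'}(\tau)+O(h'^\infty)$. As a function of its first argument, the kernel of $\mathsf F_{h'}(\tau)$ is concentrated in $\{G>0\}$. So Corollary \ref{cor}(b) gives \eqref{lost}.

Now use a dyadic partition in frequency, in local charts, to write
\[
\varphi=\psi_h+\sum_{k\ge0}\psi'_{2^{-k}h}.
\]
Here $\psi_h$ has compact microsupport and is microlocally equal to $\varphi$ on $\{|\xi|\le R\}$. The operator $\psi'_{h'}$ has compact microsupport in $\{|\xi|\ge R\}$. By \eqref{lost} the sum over $k$ contributes $O(h^\infty)$ to $\varphi\,e^{h\Delta_0}\varphi$. Split $\psi_h$ into a part microsupported on lost covectors and a part on whose microsupport the flow exists up to time one. The first part is negligible by \eqref{lost}. The second gives an operator $\mathsf F_h(1)$, as in (a).

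Thus, near $(y,y')$, the kernel $K^0_h$ agrees modulo $O(h^\infty)$ with that of $\mathsf F_h(1)$. The initial covectors of the geodesics from $y'$ to $y$ are not lost. So they form a compact set, on which the principal symbol of $\mathsf F_h(1)$ is invertible. By non-conjugacy this set is discrete, hence finite, and near each of its points the graph of $\phi_1$ projects diffeomorphically to $M\times M$. The action along $\gamma$ is $\int_0^1(\xi\cdot\dot y-p)\,d\tau=p=\sigma_\gamma/2$. Now \eqref{sum} follows from Appendix \ref{appB}. \qed

\section{Conclusions}

For dispersive data, the substitution that turns the heat kernel expansion into the Schwinger--DeWitt series is justified by an actual deformation of kernels. The deformation is smooth at the Lorentzian endpoint, and it commutes with the small $s$ expansion precisely where no geodesic returns. Since spacelike loops count, global hyperbolicity does not suffice; the flat cylinder $\R\times S^1$ is already a counterexample, by Theorem \ref{thgeo}(a). On every spacetime the long geodesics become visible at the scale $\theta\sim s$. This explains why they are absent from the expansion at fixed $\theta$ in \cite{BN}.

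Several problems remain. Trapped geodesics are excluded from Theorem \ref{thsmooth}, and our examples include neither black holes nor de Sitter space. Condition (R) allows the falloff of gravitational radiation, but we have not verified it for particular solutions of the Einstein equations, where it depends on the gauge. Our estimates are also local in $s$, whereas proper time integrals at real mass require control as $s\to\infty$.

\appendix

\section{Examples of dispersive spacetimes}\label{appA}

{\bf Asymptotically flat spacetimes.} We call $(\R^{1+d},g^-)$ asymptotically flat if the metrics obey the conditions in (R) and
\[
|g^--\eta|+\jy|\partial g^-|\le\eps_d\quad\text{outside a compact set}.
\]
Here $\eta$ is the Minkowski metric and $\eps_d$ is a small constant depending only on $d$. This includes all metrics for which $g^--\eta$ is a symbol of negative order, with no smallness assumption. It also allows wave terms $\jy^{-1}f(t-|x|,x/|x|)$ near the light cone, where $f$ is bounded with all derivatives and its derivative in the first argument is small.

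Condition (P) holds because $\cL_X\eta=2(dt^2+dx^2)$. Condition (N) holds if no half-geodesic is imprisoned. To see this, let primes denote derivatives with respect to Euclidean arc length $\ell$. Outside a large ball the geodesic equation gives $|y''|+|(\log|\dot y|)'|\le C\eps_d/\jy$, and hence $(|y|^2)''\ge1$. A half-geodesic that is not imprisoned reaches this region with $|y|$ increasing. From then on $|y|\ge c\ell$ and $|\dot y|\ge c\ell^{-1/2}$. Since $G_X'\ge c|\dot y|$, we get $G_X\to\infty$.

If $|g^--\eta|+\jy^{1+\delta}|\partial g^-|$ is small everywhere, for some $\delta>0$, the same argument shows that the direction of every geodesic changes by less than $\pi/2$. Then condition (ii) of Corollary \ref{coraf} holds.

{\bf Static stars.} Let $g^-=-N(\varrho)^2dt^2+d\varrho^2+r(\varrho)^2d\Omega^2$ be smooth on $\R\times\R^3$, with $r'>0$, and equal to the Schwarzschild metric for large $\varrho$. For $X=-\kappa t\partial_t+\varrho\partial_\varrho$,
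\[
\tfrac12\cL_Xg^-=\Big(\kappa-\frac{\varrho N'}N\Big)N^2dt^2+d\varrho^2+\frac{\varrho r'}r\,r^2d\Omega^2 .
\]
The functions $\varrho N'/N$ and $\varrho r'/r$ are symbols of order zero in $\varrho$, and the second is bounded below by a positive constant. So (D) holds for constant $V$, and (P) holds with $K_0=\emptyset$ for large $\kappa$. Conservation of $p$ and $\xi_t$ keeps $|\xi|$ bounded above and below along each trajectory. Hence the flow is complete and $G_X$ grows linearly, which gives (N). Along a geodesic $t$ is either strictly monotone or constant. So the loops are those of the spatial metric.

{\bf Spatially flat cosmologies.} Let $g^-=-dt^2+a(t)^2dx^2$ on $\R^{1+d}$, where $H=\dot a/a$ is a symbol of order $-1$ in $t$. This allows asymptotically static universes and arbitrary power laws. Let $V$ be a constant plus a multiple of the scalar curvature. For $X=-(t-t_0)\partial_t+\kappa(x-x_0)\cdot\partial_x$,
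\[
\tfrac12\cL_Xg^-=dt^2+\big(\kappa-(t-t_0)H\big)a^2dx^2 .
\]
So (D) holds, and (P) holds with $K_0=\emptyset$ for large $\kappa$. The field $X$ vanishes at the arbitrary point $(t_0,x_0)$. By Remark (i) at the end of Section \ref{s4}, the Lorentzian kernel exists and \eqref{SD} holds near every point of the diagonal.

If $\int dt/a$ diverges at both ends, (N) holds too. Indeed, $p$ and the spatial momentum are conserved, so along a trajectory $|\xi|$ is bounded above and below over each compact set. Since $g^+$ is complete, every inextendible half-geodesic has infinite $g^+$-length $\ell$, and $dG_X\ge c|\xi|\,d\ell$. For non-null geodesics $|\xi|^2\ge|p|>0$. For null ones $|\xi|\,d\ell$ is a constant multiple of $|dt|/a$. In both cases $G_X\to\infty$, and so the geodesic leaves every compact set.

\section{Semiclassical background}\label{appB}

{\bf Concentrated families.} Let $f_h\in C_c^\infty(M)$, $0<h\le1$, have supports in a fixed compact set and satisfy $\|f_h\|=O(h^{-C})$. The family is \emph{concentrated} on a compact set $\Gamma\subset\dT M$ if $f_h=\psi_hf_h+O(h^\infty)$ in $C_c^\infty$ for every semiclassical pseudodifferential operator $\psi_h$, with compactly supported kernel, that is microlocally one near $\Gamma$. Since $\Gamma$ avoids the zero section, $\|f_h\|_{H^{-l}}=O(h^{l-C})$ for all $l\ge0$. Also $(1-\psi)f_h=O(h^\infty)$ if $\psi\in\Psi^0_c$ is microlocally one on a conic neighborhood of $\Gamma$. When $f_h$ depends on further parameters, these bounds are meant uniformly.

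{\bf The WKB construction.} The following is classical \cite{MF}, \cite[Ch.~10]{Zw}. Let $P_h$ be a semiclassical differential operator on $E$, with coefficients smooth in $h\ge0$ and with scalar principal symbol $p$. Let $\psi_h$ be a semiclassical pseudodifferential operator with compactly supported kernel and compact microsupport, on which $\phi_\tau$ exists for $0\le\tau\le\tau_0$. Then there are semiclassical Fourier integral operators $\mathsf F_h(\tau)$ associated with $\phi_\tau$, again with compactly supported kernels and compact microsupport, such that
\[
\mathsf F_h(0)=\psi_h,\qquad(hD_\tau+P_h)\mathsf F_h(\tau)=O(h^\infty)\quad\text{in }C_c^\infty(M\times M).
\]
The lower order terms of $P_h$ enter only through linear ordinary differential equations along the flow, so they need not be symmetric. For the same reason the principal symbol of $\mathsf F_h(\tau)$ is invertible at $(\phi_\tau\rho,\rho)$ whenever that of $\psi_h$ is invertible at $\rho$. Near a point where the graph of $\phi_1$ projects diffeomorphically to $M\times M$, the kernel of $\mathsf F_h(1)$ is microlocally of the form $h^{-n/2}e^{iI/h}\sum_kh^kb_k$. Here $I$ is the action, and $b_0$ is a non-zero multiple of the principal symbol.

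\end{document}
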